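\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Second Main Theorem for $J$-holomorphic Brody curves]{A short proof of the Second Main Theorem\\ for $J$-holomorphic Brody curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a $J$-holomorphic Brody curve $f$ in $\CP^2$, where $J$ is tamed by the Fubini--Study form, and distinct $J$-lines $L_1,\dots,L_q$, none of which contains it. Using Jensen's formula, cutoff functions and the pigeonhole principle, we show that
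\[
(q-1)T_f(r)\le\sum_{i=1}^qN_f(r,L_i)+O\Bigl(\frac{r^2}{\log r}\Bigr).
\]
This contains the Second Main Theorem of Huynh and Chen, in which the lines are in general position and the error is $o(r^2)$. We also give a short proof of their theorem that a Brody curve omitting two $J$-lines has at most linear area growth.
\end{abstract}

\maketitle

\section{Introduction}

An entire curve in a compact complex manifold is a \emph{Brody curve} when its derivative is bounded. Nonconstant ones exist exactly when the manifold fails to be Kobayashi hyperbolic \cite{Bro78}. Under translation of the source they form a dynamical system, whose mean dimension is tied to their area growth and to the rational curves of the target \cite{Gro99,Tsu18,LWW26}.

For a curve $f$ in projective space, growth is measured by
\[
a_f(r)=\int_{|z|<r}f^*\omega_{\FS},\qquad T_f(r)=\int_1^ra_f(t)\,\frac{\dd t}{t},
\]
and both are $O(r^2)$ if $f$ is Brody. This drops to $O(r)$ when $f$ omits $n$ hyperplanes of $\CP^n$ in general position, by Clunie--Hayman \cite{CH66} for $n=1$ and Eremenko \cite{Ere10} for all $n$. For $q$ hyperplanes in general position, none containing the curve, Da Costa and Duval \cite[Th\'eor\`eme~3]{DD13} bounded $(q-n+1)T_f(r)$ by the sum of the counting functions plus $o(r^2)$. They expect the error to be $O(r)$.

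The plane $\CP^2$ with a tame almost complex structure $J$ still carries lines \cite{Gro85}, and Duval extended the theorems of Green and Cartan to this setting \cite{Duv04,Duv18}. Recently Huynh and Chen \cite[Theorem~1.1]{HC26} did the same for the inequality of Da Costa--Duval. Our main purpose is to give an elementary proof of their result. It comes out in a somewhat stronger form, with an explicit error term and with no assumption of general position.

\begin{thm}\label{thm:main}
Equip $\CP^2$ with a smooth almost complex structure $J$ tamed by $\omega_{\FS}$. Suppose that $f\colon\C\to(\CP^2,J)$ is a $J$-holomorphic Brody curve and that $L_1,\dots,L_q$, $q\ge2$, are distinct $J$-lines, none containing $f(\C)$. Then there is a constant $C$ such that
\begin{equation}\label{eq:unintegrated}
(q-1)a_f(r)\le\sum_{i=1}^qn_f(r,L_i)+C\frac{r^2}{\log r}\qquad(r\ge2).
\end{equation}
Consequently, as $r\to\infty$,
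\begin{equation}\label{eq:smt}
(q-1)T_f(r)\le\sum_{i=1}^qN_f(r,L_i)+O\Bigl(\frac{r^2}{\log r}\Bigr).
\end{equation}
\end{thm}

Here $n_f(r,L)$ counts with multiplicity the points of $f^{-1}(L)$ in $\{|z|<r\}$, and $N_f(r,L)=\int_1^rn_f(t,L)\,\dd t/t$.

Our second purpose is to shorten the proof of \cite[Theorem~1.2]{HC26}, which settled a problem of Gaussier and Tsukamoto \cite[Problem~0.4(2)]{GT22}.

\begin{thm}[Huynh--Chen]\label{thm:linear}
For $J$ as above, every $J$-holomorphic Brody curve $f$ that omits two distinct $J$-lines satisfies $a_f(r)=O(r)$ and $T_f(r)=O(r)$.
\end{thm}

Let us compare the methods. The proof of the Second Main Theorem in \cite{HC26} follows \cite{DD13} and has three parts. First, the proximity of $f$ to a point $L_i\cap L_j$ is estimated through a central projection, a blow-up, a perturbed Hopf lemma and a covering theorem. Next, the potentials are rescaled and subharmonic limits are extracted. Finally, the limits are compared by Grishin's lemma and by \cite[Lemme~5]{DD13}, whose proof uses the singularity of harmonic measure with respect to area.

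We need none of these three parts. The function $w_i$, which is $-\log\dist(f,L_i)$ up to a bounded term, grows on average at most quadratically with the distance from a sublevel set $E_i=\{w_i\le K\}$. A cutoff function that switches off at distance about $s$ from $E_i$ has Laplacian $O(s^{-2})$, which cancels this growth. Hence the area of $f$ over the $2s$-neighborhood of $E_i$ is at most its number of intersections with $L_i$, up to the Lebesgue measure of the transition layer. Outside two of these neighborhoods, $f$ stays near a point, where $\omega_{\FS}$ is exact, so again only the transition layers contribute. The layers for $s=1,3,9,\dots$ are disjoint, and therefore one of them is small.

This argument is a finite-scale substitute for \cite[Lemme~5]{DD13}. Its ingredients have familiar relatives: quadratic growth away from the contact set in the obstacle problem \cite{Caf98}, and the vanishing of the absolutely continuous part of a Laplacian on level sets \cite{APR20}. The almost complex input is a Poincar\'e--Lelong formula with a bounded error form. It is due to Duval \cite{Duv18}, and we rederive the version we need from the classical similarity principle \cite{Vek62}.

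For Theorem~\ref{thm:linear} we keep the plan of \cite{HC26}: estimate $w_1-w_2$, obtain $a_f(r)=O(r\log r)$, and feed this bound back in. An explicit Cauchy integral replaces the dyadic harmonic approximation and the weighted Calder\'on--Zygmund theory. Chirka's plurisubharmonic function (see \cite{IR04}) lets us run the Hopf lemma argument of \cite{Ere10,DD13} with no perturbation term.

\medskip
\noindent\emph{Organization of the paper.}
The potentials $w_i$ are introduced in Section~\ref{sec:potentials}. Section~\ref{sec:cutoff} contains the cutoff estimate, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. Theorem~\ref{thm:linear} is proved in Section~\ref{sec:linear}.

\medskip
\noindent\emph{Notation and conventions.}
Open discs are written $\D(b,t)$, with $\D_t=\D(0,t)$. The mean of $\phi$ on $\partial\D(b,t)$ is $M_{b,t}(\phi)$, and $M_t=M_{0,t}$. Lebesgue measure is $\dd A$, and $|Y|$ is the measure of a set $Y$. Lines have $\omega_{\FS}$-area $1$. Constants $C$, and those implied by $O(\cdot)$, may depend on $J$, $f$ and the lines, but never on centers, radii, scales or the set $Y$.

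\section{Line potentials and the First Main Theorem}\label{sec:potentials}

A map $f\colon\C\to\CP^2$ of class $C^1$ is $J$-holomorphic if $\dd f\circ J_0=J\circ\dd f$, where $J_0$ denotes the standard structure. It is then smooth. From now on $f$ is such a map with $\|\dd f\|$ bounded. We regard $\mu=f^*\omega_{\FS}$ as a measure. Tameness means that $\omega_{\FS}(\xi,J\xi)>0$ for $\xi\ne0$, so
\begin{equation}\label{eq:density}
C^{-1}\|\dd f\|^2\,\dd A\le\mu\le C\,\dd A.
\end{equation}
A \emph{$J$-line} is an embedded $J$-holomorphic sphere homologous to a projective line. By positivity of intersections \cite{Gro85,McD91}, two distinct $J$-lines meet at exactly one point, and they do so transversally.

\begin{lem}\label{lem:section}
For every $J$-line $L$ there are a Hermitian line bundle $\mathcal L$ on $\CP^2$, a unitary connection $D$ with Chern form $\omega_{\FS}$, and a smooth section $\sigma$ with $\|\sigma\|\le1$, vanishing exactly on $L$ and transversally, such that
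\begin{equation}\label{eq:almost-hol}
\|D\sigma+\sqrt{-1}\,D\sigma\circ J\|\le C\|\sigma\|.
\end{equation}
\end{lem}

\begin{proof}
The structure $J$ makes $N=T\CP^2|_L/TL$ a complex line bundle. Identify a neighborhood $V$ of $L$ with a neighborhood of the zero section of $N$, by a diffeomorphism inducing the identity on $L$ and on $N$. Let $\pi\colon V\to L$ be the projection. Glue $\pi^*N$ to the trivial bundle over $\CP^2\setminus L$ by matching its tautological section with the section $1$ over $V\setminus L$. We obtain a bundle $\mathcal L$ and a section $\sigma$ with zero set $L$. The derivative of $\sigma$ at $x\in L$ is the projection $T_x\CP^2\to N_x$, which is onto and complex linear. In particular $c_1(\mathcal L)$ is Poincar\'e dual to $L$, so it equals $[\omega_{\FS}]$.

Choose a metric with $\|\sigma\|\le1$. Any unitary connection has Chern form $\omega_{\FS}+\dd\gamma$ with $\gamma$ real, and adding $2\pi\sqrt{-1}\,\gamma$ to it gives $D$. The smooth form in \eqref{eq:almost-hol} vanishes at every point of $L$, while $\|\sigma\|$ is comparable to the distance from $L$. This proves \eqref{eq:almost-hol}.
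\end{proof}

Suppose that $f(\C)\not\subset L$. We define the \emph{potential} of $L$ by
\[
w=-\log\|\sigma\circ f\|\ge0,
\]
and let $\nu$ be the sum of the Dirac masses at the points of $f^{-1}(L)$, weighted by the local intersection numbers.

\begin{lem}\label{lem:PL}
The set $f^{-1}(L)$ is discrete, $\nu\ge0$, and $w$ is locally integrable. There are a continuous function $p\colon\C\to\C$ and a measurable function $F$ such that, as distributions,
\begin{equation}\label{eq:PL}
\Delta(w+\re p)=2\pi(\mu-\nu),\qquad p_{\bar z}=F,\qquad|F|\le C\|\dd f\|\le C.
\end{equation}
\end{lem}

\begin{proof}
Over a Riemann surface, every unitary connection is the Chern connection of a holomorphic structure, and over $\C$ every holomorphic line bundle is trivial. So $(f^*\mathcal L,f^*D)$ has a global holomorphic frame $e$, and $\Delta\log\|e\|=-2\pi\mu$. Write $\sigma\circ f=Se$. Since $f$ is $J$-holomorphic, \eqref{eq:almost-hol} gives $|S_{\bar z}|\le C\|\dd f\|\,|S|$. Thus $S_{\bar z}=FS$ with $|F|\le C\|\dd f\|$, where we take $F=0$ on $\{S=0\}$. Put
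\begin{equation}\label{eq:cauchy}
p(z)=\frac1\pi\int_\C\Bigl(\frac1{z-\zeta}+\one_{\{|\zeta|>1\}}\Bigl(\frac1\zeta+\frac z{\zeta^2}\Bigr)\Bigr)F(\zeta)\,\dd A(\zeta).
\end{equation}
For $|\zeta|>1$ the kernel equals $z^2/(\zeta^2(z-\zeta))$. Hence the integral converges and defines a continuous solution of $p_{\bar z}=F$.

Mollifying $p$ shows that $g=S\exp(-p)$ satisfies $g_{\bar z}=0$ weakly. So $g$ is entire, and $g\not\equiv0$. Its zero set is $f^{-1}(L)$. The order of each zero is the local degree of $S$, that is, the intersection number of $f$ with $L$. The lemma now follows from $w+\re p=-\log\|e\|-\log|g|$.
\end{proof}

\begin{pro}[First Main Theorem]\label{pro:FMT}
Uniformly for $b\notin f^{-1}(L)$ and $t>0$,
\begin{equation}\label{eq:FMT}
M_{b,t}(w)=w(b)+\int_0^t(\mu-\nu)\bigl(\D(b,\tau)\bigr)\frac{\dd\tau}{\tau}+O(t).
\end{equation}
In particular,
\begin{equation}\label{eq:quadratic}
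\int_{\D(b,t)}w\,\dd A\le\pi t^2w(b)+Ct^4\qquad(t\ge1).
\end{equation}
\end{pro}

\begin{proof}
Apply Jensen's formula to $w+\re p$. The Cauchy--Pompeiu formula, which holds for $p$ by mollification, bounds the contribution of $p$:
\[
|M_{b,t}(p)-p(b)|\le\frac1\pi\int_{\D(b,t)}\frac{|F(\zeta)|}{|\zeta-b|}\,\dd A(\zeta)\le Ct.
\]
This is \eqref{eq:FMT}. By \eqref{eq:density} and $\nu\ge0$ we get $M_{b,t}(w)\le w(b)+C(t^2+t)$, and integration in polar coordinates gives \eqref{eq:quadratic}.
\end{proof}

\section{The cutoff lemma}\label{sec:cutoff}

Let $L_1,\dots,L_q$ be as in Theorem~\ref{thm:main}, and let $\sigma_i,w_i,\nu_i,p_i,F_i$ be the objects attached to $L_i$ above. Let $U$ be a union of small disjoint balls around the finitely many points $L_i\cap L_j$, $i\ne j$. On $U$ we have $\omega_{\FS}=\dd\vartheta$ for a bounded smooth $1$-form $\vartheta$.

For $i\ne j$, the function $\max\{\|\sigma_i\|,\|\sigma_j\|\}$ has a positive minimum on $\CP^2\setminus U$. We can therefore fix $K$ so large that the sets $E_i=\{w_i\le K\}$ are nonempty and
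\begin{equation}\label{eq:two-far}
f\bigl(\C\setminus(E_i\cup E_j)\bigr)\subset U\qquad(i\ne j).
\end{equation}
Put $\delta_i(z)=\dist(z,E_i)$. For $Y\subset\C$, write $\partial_sY=\{z\in\C:\dist(z,\partial Y)<s\}$.

\begin{lem}\label{lem:cutoff}
Let $Y\subset\C$ be a bounded Borel set and let $s\ge1$.
\begin{enumerate}
\item[(a)] If $f(Y)\subset U$, then $\mu(Y)\le C|\partial_sY|$.
\item[(b)] If $\delta_i\le2s$ on $Y$, then $\mu(Y)\le\nu_i(Y)+C|\partial_sY|$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Sigma=\partial_{s/2}Y$. Let $\chi$ be the convolution of the indicator of $Y\setminus\partial_{s/4}Y$ with a standard mollifier of radius $s/8$. Then $0\le\chi\le1$, the support of $\chi$ is compact in the interior of $Y$, and $\chi=1$ near $Y\setminus\Sigma$. Hence
\[
|\nabla\chi|\le Cs^{-1}\one_\Sigma,\qquad|\Delta\chi|\le Cs^{-2}\one_\Sigma,\qquad\mu(Y)\le\int\chi\,\dd\mu+C|\Sigma|,
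\]
the last inequality by \eqref{eq:density}. It remains to bound $\int\chi\,\dd\mu$.

(a) The form $f^*\vartheta$ is bounded, so Stokes' theorem gives
\[
\int\chi\,\dd\mu=-\int\dd\chi\wedge f^*\vartheta\le C|\Sigma|.
\]

(b) We have $\int\chi\,\dd\nu_i\le\nu_i(Y)$. Testing \eqref{eq:PL} against $\chi$ gives
\[
2\pi\int\chi\,\dd(\mu-\nu_i)=\int w_i\,\Delta\chi\,\dd A-4\re\int F_i\,\chi_z\,\dd A\le\frac C{s^2}\int_\Sigma w_i\,\dd A+C|\Sigma|.
\]
If $z\in\partial_sY$, then $\delta_i(z)<3s$, so $\D(z,s/2)\subset\D(b,4s)$ for some $b$ with $w_i(b)\le K$. By \eqref{eq:quadratic}, the integral of $w_i$ over $\D(z,s/2)$ is at most $Cs^4$. Moreover $\D(\zeta,s/2)\subset\partial_sY$ for every $\zeta\in\Sigma$. Since $w_i\ge0$, Fubini's theorem yields
\[
\frac{\pi s^2}4\int_\Sigma w_i\,\dd A\le\int_{\partial_sY}\Bigl(\int_{\D(z,s/2)}w_i\,\dd A\Bigr)\dd A(z)\le Cs^4|\partial_sY|.
\]
Thus $s^{-2}\int_\Sigma w_i\,\dd A\le C|\partial_sY|$, which proves (b).
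\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $r\ge2$. For $1\le s\le r$, consider
\[
G_i=\D_r\cap\{\delta_i\le2s\},\qquad B_{ij}=\D_r\setminus(G_i\cup G_j)\quad(i<j).
\]
A point of $\D_r$ lying outside exactly $m$ of the sets $G_i$ lies in $\binom m2$ of the sets $B_{ij}$. As $q-m+\binom m2\ge q-1$ for every integer $m\ge0$, we have
\begin{equation}\label{eq:count}
(q-1)a_f(r)\le\sum_i\mu(G_i)+\sum_{i<j}\mu(B_{ij}).
\end{equation}
The boundaries of all these sets lie in $\partial\D_r\cup\bigcup_i(\D_r\cap\{\delta_i=2s\})$. The functions $\delta_i$ are $1$-Lipschitz, so all the sets $\partial_sG_i$ and $\partial_sB_{ij}$ are contained in
\[
Z_s=\{r-s<|z|<r+s\}\cup\bigcup_{i=1}^q\bigl(\D_{2r}\cap\{s<\delta_i<3s\}\bigr).
\]
By \eqref{eq:two-far}, $f(B_{ij})\subset U$. Applying Lemma~\ref{lem:cutoff}(a) to $B_{ij}$ and Lemma~\ref{lem:cutoff}(b) to $G_i$, we deduce from \eqref{eq:count} that
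\begin{equation}\label{eq:any-scale}
(q-1)a_f(r)\le\sum_{i=1}^qn_f(r,L_i)+C|Z_s|.
\end{equation}

Now let $s$ run through the powers of $3$ in $[1,r]$. For each $i$ the sets $\{s<\delta_i<3s\}$ are pairwise disjoint, whence
\[
\sum_s|Z_s|\le4\pi r\sum_ss+q|\D_{2r}|\le(6+4q)\pi r^2.
\]
There are at least $\log r/\log3$ such values of $s$, so one of them satisfies $|Z_s|\le Cr^2/\log r$. With this choice \eqref{eq:any-scale} becomes \eqref{eq:unintegrated}. Integrating against $\dd r/r$ gives \eqref{eq:smt}, since $\int_2^r t\,\dd t/\log t=O(r^2/\log r)$. \qed

\begin{rmk}
The same proof gives the error $O(r^2/\log r)$ in the theorem of Da Costa--Duval in $\CP^n$. There \eqref{eq:PL} holds with $p=0$. One takes for $U$ a union of balls around the points where $n$ of the hyperplanes meet, replaces pairs by sets of $n$ indices, and uses $q-m+\binom mn\ge q-n+1$. The argument does not reach the expected error $O(r)$.
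\end{rmk}

\section{Proof of Theorem \ref{thm:linear}}\label{sec:linear}

Let $f$ omit $L_1$ and $L_2$, so that $w_1,w_2$ are smooth and $\nu_1=\nu_2=0$. It is enough to prove $a_f(r)=O(r)$. Throughout this section $r$ is large. By \eqref{eq:FMT} and Theorem~\ref{thm:main},
\begin{equation}\label{eq:means}
M_r(w_i)=T_f(r)+O(r)=o(r^2)\qquad(i=1,2).
\end{equation}
We shall express our estimates in terms of
\[
v=w_1-w_2,\qquad I(r)=1+\int_{1<|\zeta|<r}\frac{\|\dd f(\zeta)\|}{|\zeta|^2}\,\dd A(\zeta).
\]
Since $f$ is Brody, $I(r)=O(\log r)$.

\subsection*{Step 1: The difference of the potentials}

\begin{lem}\label{lem:v}
We have $\sup_{\D_r}|v|\le Cr\,I(2r)$.
\end{lem}

\begin{proof}
Let $|z|\le r$ in \eqref{eq:cauchy}. On $|\zeta|\ge2r$ the kernel has modulus at most $2r^2/|\zeta|^3$, and this region contributes $O(r)$. On $|\zeta|<2r$ the terms $1/(z-\zeta)$ and $1/\zeta$ contribute $O(r)$, and the term $z/\zeta^2$ contributes at most $Cr\,I(2r)$. Thus $|p_i|\le Cr\,I(2r)=O(r\log r)$ on $\overline{\D}_r$.

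By \eqref{eq:PL}, the function $h=v+\re(p_1-p_2)$ is harmonic on $\C$. Since $|v|\le w_1+w_2$, \eqref{eq:means} gives $M_r(|h|)=o(r^2)$. If $h=\re\sum c_kz^k$, then $|c_k|r^k\le2M_r(|h|)$ for $k\ge1$. So $h$ is affine, and the lemma follows.
\end{proof}

\subsection*{Step 2: The estimate near the intersection point}

Choose smooth coordinates $x\in\C^2$ centered at $P=L_1\cap L_2$, with $J(0)=J_0$. The next lemma is Chirka's (see \cite{IR04}). We include its short proof.

\begin{lem}\label{lem:chirka}
There are $\kappa,\varepsilon>0$ such that, for $\psi=\log|x|+\kappa|x|$, the function $\psi\circ f$ is subharmonic on $f^{-1}(\{0<|x|<2\varepsilon\})$.
\end{lem}

\begin{proof}
For a smooth real function $\phi$, put $H_J\phi(\xi)=-\dd(\dd\phi\circ J)(\xi,J\xi)$. Then $\Delta(\phi\circ f)=H_J\phi(\dd f(1))$. As $J-J_0=O(|x|)$ has bounded derivatives,
\[
|H_J\phi(\xi)-H_{J_0}\phi(\xi)|\le C\bigl(|x|\,|\nabla^2\phi|+|\nabla\phi|\bigr)|\xi|^2.
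\]
For the standard structure, $H_{J_0}(\log|x|)\ge0$ and $H_{J_0}(|x|)(\xi)\ge|\xi|^2/|x|$. Hence
\[
H_J\psi(\xi)\ge\Bigl(\frac{\kappa-C}{|x|}-C\kappa\Bigr)|\xi|^2
\]
with $C$ independent of $\kappa$. Take $\kappa=2C$ and $\varepsilon$ small.
\end{proof}

Let $\Omega=f^{-1}(\{|x|<\varepsilon\})$. The form $\omega_{\FS}$ has a bounded primitive on $\{|x|<\varepsilon\}$, so if $\Omega=\C$, Stokes' theorem gives $a_f(r)=O(r)$ at once. Assume from now on that $\Omega\ne\C$.

\begin{lem}\label{lem:hopf}
For $|z|\le r$ we have $w_1(z)\le Cr+\sup_{\D_{2r}}|v|$.
\end{lem}

\begin{proof}
Since $f$ omits $P$, the function $W=\log\varepsilon+\kappa\varepsilon-\psi\circ f$ is smooth near $\overline\Omega$. It is positive and superharmonic in $\Omega$. On $\partial\Omega$ it vanishes, and $|\nabla W|\le C$ there because $f$ is Brody. As $L_1$ and $L_2$ meet transversally and only at $P$, we have $\dist(\cdot,P)\le C\max\{\|\sigma_1\|,\|\sigma_2\|\}$. Together with $w_1\le|v|+\min\{w_1,w_2\}$, this gives
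\begin{equation}\label{eq:w1}
w_1\le|v|+W+C\quad\text{on }\Omega,\qquad w_1\le|v|+C\quad\text{on }\C\setminus\Omega.
\end{equation}

We may thus suppose that $z\in\Omega$. Let $\rho=\dist(z,\partial\Omega)$, which is at most $2r$ for large $r$. Let $b$ be a point of $\overline{\D}(z,\rho/3)$ where $W$ is smallest. By the minimum principle,
\[
W(\zeta)\ge\frac{W(b)}{\log3}\,\log\frac\rho{|\zeta-z|}\qquad(\rho/3\le|\zeta-z|\le\rho).
\]
Both sides vanish at a point of $\partial\D(z,\rho)\cap\partial\Omega$. Comparing their radial derivatives there, we find $W(b)\le C\rho$.

Next, $\D(z,\rho/3)\subset\D(b,2\rho/3)\subset\Omega$. Since $W$ is positive and superharmonic, its average over $\D(z,\rho/3)$ is at most $4W(b)\le C\rho$. On the other hand, \eqref{eq:FMT} with $\nu_1=0$ shows that $w_1(z)$ exceeds the average of $w_1$ over this disc by at most $C\rho$. The disc lies in $\D_{2r}$, so averaging \eqref{eq:w1} over it finishes the proof.
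\end{proof}

\subsection*{Step 3: Conclusion}

By \eqref{eq:means} and Lemmas~\ref{lem:hopf} and~\ref{lem:v},
\begin{equation}\label{eq:bootstrap}
a_f(r)\log2\le T_f(2r)\le M_{2r}(w_1)+Cr\le Cr\,I(8r).
\end{equation}
In particular $a_f(r)=O(r\log r)$. The Cauchy--Schwarz inequality and \eqref{eq:density} then give, for $k\ge1$,
\[
I(2^k)-I(2^{k-1})\le C\,2^{-k}a_f(2^k)^{1/2}\le C\sqrt k\,2^{-k/2}.
\]
These bounds are summable, so $I$ is bounded. Returning to \eqref{eq:bootstrap}, we obtain $a_f(r)=O(r)$, and hence $T_f(r)=O(r)$. \qed

\section*{AI disclosure}
The proofs and the text of this paper were produced by an AI system.

\end{document}
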